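\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\smallqed}{\hfill {\tiny ($\Box$)}}
\newcommand{\2}{\vspace{2mm}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Spanning eulerian subdigraphs in digraphs of bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf supereulerian} if some closed trail passes through all of its vertices. Recognizing such digraphs is NP-complete. Bang-Jensen and Thomass\'e conjectured that a digraph is supereulerian whenever its arc-connectivity is at least its independence number. We prove a reduction theorem which needs no global connectivity at all. For every $a$ there is a number $f(a)$ such that, in a digraph of independence number at most $a$, two vertices joined by $f(a)$ arc-disjoint paths in each direction can be identified without changing whether the digraph is supereulerian. From this we obtain, for every fixed $a$, a polynomial algorithm which decides whether a digraph of independence number at most $a$ is supereulerian. More generally, the algorithm computes the maximum vertex weight of a closed trail. We also show that it is fixed-parameter tractable to decide whether a semicomplete digraph has a spanning eulerian subdigraph avoiding or containing $k$ prescribed arcs.\\

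\noindent{\bf Keywords:} Eulerian subdigraph, Independence number, Arc-connectivity, Semicomplete digraph, Prescribed arcs, Polynomial algorithm
\end{abstract}

\section{Introduction}

For notation not given here see \cite{BG}. Digraphs are finite and loopless, and they may have parallel arcs. A digraph is {\bf semicomplete} if it has no parallel arcs and any two of its vertices are adjacent. A {\bf trail} is a directed walk which repeats no arc. A single vertex counts as a closed trail and is called {\bf trivial}. By Euler's theorem, a digraph has a spanning closed trail exactly when it has a connected spanning subdigraph in which each vertex has equal in- and out-degree. Such a subdigraph is {\bf eulerian}, and a digraph which has one is {\bf supereulerian}. We write $\lambda_D(u,v)$, or $\lambda(u,v)$, for the maximum number of arc-disjoint $(u,v)$-paths, $\lambda(D)$ for the arc-connectivity and $\alpha(D)$ for the independence number.

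Splitting every vertex into an arc turns the hamiltonian cycle problem into the problem of recognizing supereulerian digraphs, so the latter is NP-complete. When $\alpha(D)=1$ it is solved by the following theorem.

\begin{theorem}[Camion \cite{Camion}]
A strong semicomplete digraph on at least two vertices is hamiltonian.
\end{theorem}

Much of the work on supereulerian digraphs asks what can be said for larger independence number. It is guided by a conjecture of Bang-Jensen and Thomass\'e (see \cite{BM}).

\begin{conjecture}\label{conj:BT}
If $\lambda(D)\geq\alpha(D)$, then $D$ is supereulerian.
\end{conjecture}

Bang-Jensen and Maddaloni \cite{BM} showed that this hypothesis gives a spanning subdigraph whose components are non-trivial and eulerian. Recent work of Liu and Zhou \cite{LZ} treats a small value of the related parameter $\alpha_2$, the largest size of a vertex set spanning no 2-cycle. Bang-Jensen, Havet and Yeo \cite{BHY} studied the digraphs which arise from semicomplete ones by deleting $k$ arcs. Their bound on the connectivity needed was improved by Bang-Jensen, D\'epr\'es and Yeo.

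\begin{theorem}\cite{BDY}\label{thm:BDY}
If $D$ is semicomplete and $\lambda(D)\geq\frac{6k+1}{5}$, then $D\setminus A'$ is supereulerian for every set $A'$ of $k$ arcs.
\end{theorem}

Conjecture \ref{conj:BT} and Theorem \ref{thm:BDY} concern digraphs which are well connected everywhere. They leave open which digraphs of small independence number are supereulerian. To our knowledge no polynomial algorithm for this has been published, even for $\alpha(D)=2$. For comparison, hamiltonicity of undirected graphs is fixed-parameter tractable in the independence number by a theorem of Fomin et al.\ \cite{FGJKSS}, who list the directed versions of their problems as open.

In this paper we solve the recognition problem for every fixed independence number. The solution rests on a local theorem. Let $D/xy$ be the digraph obtained from $D$ by identifying two vertices $x,y$ and deleting loops. Note that $\alpha(D/xy)\leq\alpha(D)$, and that each closed trail of $D$ gives one of $D/xy$.

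\begin{theorem}\label{thm:reduce}
For every $a\geq 1$ there is a computable number $f(a)$ with the following property. Let $\alpha(D)\leq a$ and let $x,y$ be distinct vertices with $\lambda(x,y)\geq f(a)$ and $\lambda(y,x)\geq f(a)$. If a closed trail $H$ of $D/xy$ contains the new vertex, then some closed trail of $D$ contains $x$, $y$ and all other vertices of $H$. In particular, $D$ is supereulerian if and only if $D/xy$ is.
\end{theorem}

Nothing is assumed about the other vertices, so $H$ may have to pass through many small cuts. Theorem \ref{thm:reduce} plays the role that Catlin's contraction of collapsible subgraphs \cite{Catlin} plays for undirected graphs. Applying it repeatedly gives the next statement.

\begin{corollary}\label{cor:set}
Let $\alpha(D)\leq a$. If $X\subseteq V(D)$ satisfies $\lambda(u,v)\geq f(a)$ for all distinct $u,v\in X$, then $X$ lies on a closed trail. In particular, $D$ is supereulerian if $\lambda(D)\geq f(a)$.
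\end{corollary}

Our function $f$ grows very fast, so we do not prove Conjecture \ref{conj:BT}. For the following theorem the size of $f$ only affects the exponent. Given weights on the vertices, the {\bf weight} of a trail is the total weight of its vertex set.

\begin{theorem}\label{thm:alg}
For every fixed $a$ there is a polynomial algorithm which, given a digraph $D$ with $\alpha(D)\leq a$ and non-negative integer vertex weights, computes the maximum weight of a closed trail of $D$. In particular, it decides whether $D$ is supereulerian.
\end{theorem}

Subdividing an arc or adding a vertex raises the independence number by at most two. Hence Theorem \ref{thm:alg} also covers trails through a fixed number of prescribed arcs, and spanning trails with prescribed ends. In the setting of Theorem \ref{thm:BDY} the exponent can be made independent of the number of prescribed arcs.

\begin{theorem}\label{thm:fpt}
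Let $D$ be a semicomplete digraph on $n$ vertices and let $A',A''$ be disjoint sets of arcs with $|A'|+|A''|=k$. One can decide in time $c(k)\,n^{O(1)}$, for a computable function $c$, whether $D$ has a spanning eulerian subdigraph which avoids $A'$ and contains $A''$.
\end{theorem}

Some of our tools have earlier sources. Lemmas \ref{lem:degree} and \ref{lem:drop} adapt the inductive proof of the Gallai--Milgram theorem \cite{GM} to trails. Protecting a branching while an eulerian subdigraph is rerouted, as in Lemma \ref{lem:degree}, is an idea used in \cite{BDY}. Dynamic programming along an ordering of small cutwidth was used for arc-disjoint paths in digraphs of bounded independence number by Fradkin and Seymour \cite{FS}; see also \cite{CFS}. The main new step is Lemma \ref{lem:install}. It lays almost all of a given family of paths over a given trail without losing any vertex. Besides Menger's theorem, Tur\'an's theorem and the integrality of flows, we need the following result.

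\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{thm:trees}
Every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.
\end{theorem}

\section{Lemmas on cuts and trails}\label{sec:lemmas}

Throughout this section $D$ is a digraph with $\alpha(D)\leq a$, and we put $g(t)=3at^2$. A {\bf packing} is a family of pairwise arc-disjoint trails. The {\bf excess} of a vertex in a set of arcs is its in-degree minus its out-degree.

\begin{lemma}\label{lem:union}
Let $t\geq 1$ and consider a non-empty family of vertex sets, each left by at most $t$ arcs. Then at most $g(t)$ arcs leave their union, and at most $g(t)$ arcs leave their intersection.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_m$ be a minimal subfamily with the same union, and choose $y_i\in Y_i$ belonging to no other $Y_j$. An arc $y_iy_j$ leaves $Y_i$, so $\{y_1,\ldots,y_m\}$ spans at most $tm$ arcs. Tur\'an's theorem gives $m\leq a(2t+1)\leq 3at$. Every arc leaving the union leaves some $Y_i$, which proves the first bound. The second follows by taking complements and reversing all arcs.
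\end{proof}

\begin{lemma}\label{lem:degree}
For every closed trail $H$ there is a closed trail on the same vertex set in which all out-degrees are at most $a$.
\end{lemma}

\begin{proof}
Choose $H$ with as few arcs as possible for its vertex set, and suppose that a vertex $z$ has out-degree $m>a$. Split $H$ into $m$ closed trails at $z$. We shorten these from their ends while recording {\bf moves}. A move from $p$ to $u$ is a change of the arc set which lowers the excess of $p$ by one, raises that of $u$ by one and preserves all other excesses.

First remove the last arc $uz$ of each trail, and record the move from $z$ to $u$ which deletes $uz$. Then repeat the following until one of the $m$ trails is trivial.
\begin{itemize}
\item Suppose that the last vertex $v$ of some trail also occurs at another position in the current trails. Remove the last arc $uv$ of that trail and record the move from $v$ to $u$ which deletes $uv$.
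\item Otherwise the $m$ last vertices are distinct and occur only once. As $m>a$, some arc $pv$ of $D$ joins two of them. Remove the last arc $uv$ of the trail ending in $v$. We say that $v$ is {\bf retired} and that the two arcs $uv$ and $pv$ are its {\bf supports}. If $pv$ is an arc of $H$, record the move from $v$ to $u$ which deletes $uv$. If not, record the move from $p$ to $u$ which adds $pv$ and deletes $uv$.
\end{itemize}
At all times the last vertex of each trail can be reached from $z$ by recorded moves. The final step reaches $z$, so the moves contain a directed cycle through $z$. Apply the moves of this cycle to $H$ and call the result $H'$. No arc is added or deleted by two different moves. Hence all excesses in $H'$ are zero. No move increases the number of arcs and the move out of $z$ decreases it, so $H'$ has fewer arcs than $H$.

Every retired vertex $v$ has a support in $H'$. If its support $pv$ is not in $H$, then the only move deleting $uv$ adds $pv$. If $pv$ is in $H$, then every move deleting an arc into $v$ starts in $v$, and the cycle contains at most one such move. The tail of a support of $v$ is retired later than $v$ or never. The vertices which are never retired lie on the final trails, which start in $z$ and are contained in $H'$. So $z$ reaches all of $V(H)$ in $H'$, contradicting the choice of $H$.
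\end{proof}

\begin{lemma}\label{lem:drop}
Let $\cT$ be a packing and let $\cP\subseteq\cT$ have more than $a$ members. Then $\cP$ can be replaced by a family $\cP'$ of $|\cP|-1$ trails so that the following holds.
\begin{description}
\item[(i):] The result is a packing with the same vertex set as $\cT$, and $V(\cP')\subseteq V(\cP)$.
\item[(ii):] The first vertices of the trails in $\cP'$ form a sub-multiset of those of $\cP$.
\item[(iii):] An arc of $\cP'$ which is not an arc of $\cP$ has no end in $V(\cT\setminus\cP)$.
\end{description}
\end{lemma}

\begin{proof}
Let the {\bf size} of $\cP$ be the number of its trails plus the number of occurrences of vertices in them. We show, by induction on the size, that there is a replacement of smaller size which satisfies (i)--(iii), has $|\cP|$ or $|\cP|-1$ members, and keeps all but at most one of the last vertices as last vertices. Repeating this until the number of trails drops proves the lemma.

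If the last vertex of a trail in $\cP$ occurs at another position in $\cT$, delete it from that trail. The trail disappears if it was trivial. Otherwise the last vertices are distinct and occur only once in $\cT$. Some arc $pv$ joins two of them, and $\cT$ does not use it. If the trail ending in $v$ is trivial, discard it and append $v$ to the trail ending in $p$.

In the remaining case let $uv$ be the last arc of the trail ending in $v$. Delete $v$ and apply the induction hypothesis. The resulting packing avoids $v$. If $u$ is still a last vertex of the new family, append $v$ there using $uv$. If not, then all the other last vertices have been kept, and we append $v$ to the trail ending in $p$. In both cases at most one of the original last vertices is lost.
\end{proof}

Reversing all arcs gives the {\bf dual} of Lemma \ref{lem:drop}, in which (ii) concerns last vertices.

\2

For the next lemma let $(Z,V_1,V_2,W)$ be a partition of $V(D)$, where some parts may be empty. We use three definitions.
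\begin{itemize}
\item A trail is {\bf proper} if it starts in $V_2\cup Z$ and ends in $V_1\cup Z$.
\item A {\bf joint} is an arc from $V_1$ to $V_2$, from $V_1$ to $Z$, or from $Z$ to $V_2$.
\item A {\bf bridge} is an arc from $V_2$ to $V_1$, from $V_2$ to $Z$, or from $Z$ to $V_1$.
\end{itemize}
Deleting a joint from a proper trail leaves two proper trails. Call a non-trivial proper trail {\bf simple} if it avoids $W$, has no inner vertex in $Z$, and uses no joint and no arc inside $Z$. A simple trail contains exactly one bridge. Its {\bf left part}, before the bridge, lies in $V_2$ or is a single vertex of $Z$. Its {\bf right part}, after the bridge, lies in $V_1$ or is a single vertex of $Z$.

\begin{lemma}\label{lem:install}
Let $\cH$ be a packing of trails with both ends in $Z$, and suppose that at most $q$ of its arcs enter $W$. There is a set $B$ of at most $2(a+q)$ arcs with the following property. Let $\cL$ be any packing of paths in $(D-W)\setminus B$, each having its two ends, and no other vertex, in $Z$. Then there are $\cL'\subseteq\cL$ and a family $\cR$ of proper trails such that
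\begin{description}
\item[(a):] $\cL'\cup\cR$ is a packing which covers $V(\cH)\setminus Z$;
\item[(b):] $|\cL\setminus\cL'|\leq 2(a+q)$ and $|\cR|\leq 8(a+q)$;
\item[(c):] every arc of $\cR$ which is a joint or lies inside $Z$ belongs to a path of $\cL$.
\end{description}
\end{lemma}

\begin{proof}
When we apply Lemma \ref{lem:drop} to subtrails, we first cut them off and regard the remaining portions as members of the packing. We also add a trivial trail at each vertex of $Z$. By (iii), no new arc then has an end in $Z$.

\2

{\bf Claim A:} {\em There is a packing $\cT_0$ of at most $2a+q$ proper trails which covers $V(\cH)\setminus Z$ and uses no joint and no arc inside $Z$. It has at most $q$ arcs leaving $V_1$, at most $q$ arcs entering $V_2$, and at most $2(a+q)$ bridges.}

\2

{\em Proof of Claim A:} Split the trails of $\cH$ at their visits to $Z$. Delete all joints and all arcs inside $Z$, and discard trivial trails, which lie in $Z$. The remaining trails are proper. At most $q$ of them meet $W$, and the others are simple.

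Suppose that there are more than $2a$ simple trails, and set their bridges aside. Call one of these bridges {\bf right-removable} if Lemma \ref{lem:drop}, applied to some family of right parts, yields a replacement in which the head of this bridge is the first vertex that is lost. Among any $a+1$ of the bridges one is right-removable, so at most $a$ are not. Define {\bf left-removable} in the same way, using left parts and the dual lemma. Again at most $a$ bridges are not left-removable, so some bridge is both.

Make the two corresponding replacements. They do not interfere, as one only changes arcs and coverage in $V_1$ and the other in $V_2$. Now join the parts using all the bridges except the chosen one. We get one simple trail less and lose no vertex outside $Z$. Repeat until at most $2a$ simple trails remain, and let $\cT_0$ be the resulting packing.

As $\cT_0$ has no joints, its arcs leaving $V_1$ enter $W$, and its arcs entering $V_2$ leave $W$. There are at most $q$ of each kind. Deleting $W$ breaks the trails meeting $W$ into at most $2q$ pieces, each with at most one bridge. So $\cT_0$ has at most $2a+2q$ bridges.~\smallqed

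\2

Let $B$ be the set of bridges of $\cT_0$, and let $\cL$ be as in the lemma. Delete all joints from the paths of $\cL$. Apart from single vertices of $Z$ and single arcs inside $Z$, the pieces are simple trails, which we call {\bf lanes}.

\2

{\bf Claim B:} {\em There is a packing of proper trails which covers $V(\cH)\setminus Z$, uses no joint and no arc inside $Z$, and consists of all but at most $2(a+q)$ of the lanes together with at most $2a+q+2(a+q)$ other trails.}

\2

{\em Proof of Claim B:} Start with $\cT_0$, whose members we call {\bf old}. For each lane add a trail consisting of the bridge of that lane. This gives a packing, since $\cL$ avoids $B$. We grow the new trails in two phases. The number of trails never changes, and they all stay proper.

In the first phase the trail of a lane consists of a {\bf core} followed by a {\bf tail}. The core is the bridge followed by an initial portion of the right part of the lane. The tail is a trail starting at the last vertex of the core, and is initially trivial. Apply the following operations as long as possible.
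\begin{description}
\item[(1):] Take a lane whose tail is trivial and whose core does not reach the end of the lane. Let $uv$ be the next arc of the lane, so $u,v\in V_1$. If $uv$ is unused, add it to the core. Otherwise $uv$ lies on a trail $T$. It lies in no core, so $T$ is old or $uv$ is in the tail of another lane. Cut $T$ just before $uv$. The first portion, which ends in $u$, takes the place of $T$. The second is appended to the trail of our lane, with $uv$ joining the core and the rest becoming the tail.
\item[(2):] Take $a+1$ non-trivial tails which are contained in $V_1$. Replace them by $a$ trails using Lemma \ref{lem:drop}, and attach these to $a$ of the $a+1$ cores, as (ii) allows. The remaining core gets a trivial tail.
\end{description}
Operation (1) lengthens a core, while (2) keeps the cores and reduces the number of non-trivial tails. So the phase terminates. No vertex outside $Z$ is lost, and all arcs added by these operations lie inside $V_1$.

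At the end, at most $a$ non-trivial tails lie in $V_1$. Every other non-trivial tail contains an arc leaving $V_1$, and the packing has at most $q$ such arcs. Call a lane {\bf spoiled} if its tail is non-trivial. There are at most $a+q$ spoiled lanes. The trail of any other lane consists exactly of its bridge and its whole right part.

The second phase is the mirror image of the first, and it grows only the lanes which are not spoiled. The trails of the spoiled lanes now count as old. A core is extended backwards along the left part of its lane and is preceded by a trail, its {\bf front}. In (1), a trail $T$ using the required arc $uv$ inside $V_2$ is cut just after $uv$. The portion starting in $v$ takes the place of $T$, and the other portion is prepended to the core. In (2) we apply the dual lemma to fronts contained in $V_2$. The packing has at most $q$ arcs entering $V_2$, so at the end at most $a+q$ fronts are non-trivial. Call these lanes spoiled as well. The trail of every unspoiled lane is now the lane itself.~\smallqed

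\2

Let $\cL'$ consist of the paths of $\cL$ without spoiled lanes. From each other path delete its spoiled lanes and the joints next to them. A path with $j\geq1$ spoiled lanes leaves at most $j+1\leq 2j$ proper pieces, formed from unspoiled lanes and joints. Let $\cR$ consist of these pieces and the other trails of Claim B. Then
\[
|\cR|\leq 4(a+q)+(2a+q)+2(a+q)\leq 8(a+q).
\]
The packing of Claim B uses no joint and no arc inside $Z$, so (a) and (c) hold as well.
\end{proof}

\section{Proof of Theorem \ref{thm:reduce}}\label{sec:reduce}

\begin{proof}
The plan is to find a bounded set $Z\ni x,y$ of well-connected vertices which is joined by many arcs to almost every vertex of moderate connectivity. Inside $Z$ we choose arcs which can correct any small imbalance. We balance these arcs by paths of $D$, and we use Lemma \ref{lem:install} to combine those paths with $H$.

We begin with the constants. For positive integers $t$ and $m$ put
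\[
\begin{array}{c}
q=2g(t)+am,\qquad e=10(a+q),\qquad m^*=m+5e,\qquad h=(am^*+m+2)\,a\,3^{5e},\\[1mm]
s_0=t,\qquad s_{j+1}=2g(s_j)+10eh\ \ (j\geq 0),\qquad t^*=s_{2m}.
\end{array}
\]
Let $t_0=m_0=1$, let $(t_{i+1},m_{i+1})$ be the pair $(t^*,m^*)$ obtained from $(t_i,m_i)$, and define $f(a)=t_{a+1}$.

By Lemma \ref{lem:degree}, applied in $D/xy$, we may assume that $H$ visits each vertex at most $a$ times. Split $H$ at the new vertex. This gives a packing $\cH$ in $D$, possibly empty, whose trails have both ends in $\{x,y\}$.

For $t\geq 1$ let $K_t$ consist of $x$ and all vertices $v$ with $\lambda(x,v)\geq t$ and $\lambda(v,x)\geq t$. These sets shrink as $t$ grows, and $y\in K_{f(a)}$. By Menger's theorem, $\lambda(u,v)\geq t$ for all distinct $u,v\in K_t$.

\2

{\bf Claim 1:} {\em In a packing of trails with both ends in $K_t$, at most $2g(t)$ trails contain a vertex outside $K_t$. Hence, for $T\geq t$ and distinct $u,v\in K_T$, there are at least $T-2g(t)$ arc-disjoint $(u,v)$-paths in $D[K_t]$.}

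\2

{\em Proof of Claim 1:} Let $Y^+$ be the union of all sets which avoid $x$ and are left by fewer than $t$ arcs. Define $Y^-$ in the same way using entering arcs. By Menger's theorem $V(D)\setminus K_t=Y^+\cup Y^-$. A trail with both ends in $K_t$ and a vertex outside $K_t$ uses an arc leaving $Y^+$ or an arc entering $Y^-$. By Lemma \ref{lem:union} and its dual there are at most $2g(t)$ such arcs.~\smallqed

\2

{\bf Claim 2:} {\em For some $i\leq a$, with $(t,m)=(t_i,m_i)$, there are sets $S\subseteq K_{t^*}$ and $E\subseteq K_t\setminus S$ such that $|S|\leq am^*$, $|E|<m$, and every vertex of $K_t\setminus(S\cup E)$ has at least $5e$ neighbours in $S$.}

\2

{\em Proof of Claim 2:} Let $r_i$ be the largest $r\geq 0$ such that $K_{t_i}$ contains $m_i$ pairwise disjoint independent sets of size $r$. Then $a\geq r_0\geq r_1\geq\cdots\geq r_{a+1}\geq 0$, so $r_i=r_{i+1}$ for some $i\leq a$.

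Take $m^*$ disjoint independent sets of size $r_i$ in $K_{t^*}$ and let $S$ be their union. Let $E$ consist of the vertices of $K_t\setminus S$ for which at least $m$ of these sets contain no neighbour. If $|E|\geq m$, then we can greedily add $m$ vertices of $E$ to $m$ different sets and keep them independent. This contradicts the maximality of $r_i$, so $|E|<m$. Every vertex of $K_t\setminus(S\cup E)$ has a neighbour in more than $m^*-m=5e$ of the sets.~\smallqed

\2

Fix $t,m,S,E$ as in Claim 2, along with the associated constants. The $m$ sets $K_{s_{2j}}\setminus K_{s_{2j+2}}$, $0\leq j<m$, are disjoint, so one of them avoids $E$. For such a $j$ write
\[
K=K_{s_{2j}},\qquad K'=K_{s_{2j+1}},\qquad K''=K_{s_{2j+2}},\qquad Z_0=S\cup\{x,y\}\cup(E\cap K).
\]
Then $Z_0\subseteq K''\subseteq K'\subseteq K\subseteq K_t$ and $|Z_0|\leq am^*+m+2$.

\2

{\bf Claim 3:} {\em There is a set $Z$ with $Z_0\subseteq Z\subseteq K'$ and $|Z|\leq h$ such that the underlying multigraph of $D[Z]$ has $2e+1$ edge-disjoint spanning trees.}

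\2

{\em Proof of Claim 3:} For each $z\in Z_0\setminus\{x\}$ we choose $5e$ edge-disjoint paths between $z$ and $x$ in the underlying multigraph of $D[K']$. Each is chosen as a shortest such path avoiding the edges already taken for this $z$. By Claim 1 a path exists as long as fewer than $10eh$ edges have been taken.

After $k$ edges are deleted the independence number is at most $a+k$. A shortest path is induced, so it then has at most $2(a+k)$ vertices. Thus each new path at most triples $a+k$, and fewer than $a3^{5e}\leq h$ edges are taken for $z$. So all the paths exist, and the set $Z$ of their vertices has size at most $h$.

Consider a partition of $Z$ into two non-empty parts. If both parts meet $Z_0$, then the chosen paths provide $5e$ edges between them. Otherwise one part contains $Z_0$ and the other contains a vertex $v\in K'\setminus Z_0$. Then $v\notin S\cup E$, so $v$ has $5e$ neighbours in $S\subseteq Z_0$. As $5e\geq 2(2e+1)$, Theorem \ref{thm:trees} applies.~\smallqed

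\2

Call the trees $R_0,R_1,\ldots,R_e,R'_1,\ldots,R'_e$ and root them at $x$. Together they have at most $3eh$ arcs. Let $F$ consist of all arcs of $R_0$, the arcs of each $R_\ell$ ($\ell\geq1$) pointing away from $x$, and the arcs of each $R'_\ell$ pointing towards $x$.

To {\bf switch} a path in one of the trees is to exchange its arcs in $F$ for its arcs outside $F$. Switching the path from $z$ to $x$ in $R_\ell$ and the path from $x$ to $z'$ in $R'_\ell$ moves one unit of excess from $z$ to $z'$. We can therefore make any $e$ such transfers within $Z$ without touching $R_0$.

\2

Next we define the partition for Lemma \ref{lem:install}. Put $W=(V(D)\setminus K_t)\cup(E\setminus Z)$, and note that $W\cap K=\emptyset$. Every vertex outside $W\cup Z$ has at least $5e$ neighbours in $Z$. Put it in $V_1$ if it has at least $2e$ arcs to $Z$, and in $V_2$ otherwise. Each vertex of $V_2$ then has at least $2e$ arcs from $Z$.

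Each arc of $\cH$ entering $W$ begins a subtrail with its ends outside $W$ and its inner vertices in $W$. By Claim 1 at most $2g(t)$ of these subtrails leave $K_t$. Each of the others visits $E\setminus Z$, so there are at most $am$ of them. Hence at most $q$ arcs of $\cH$ enter $W$. Let $B$ be the set given by Lemma \ref{lem:install}.

\2

{\bf Claim 4:} {\em There is a packing $\cL$ of paths in $D[K]$, avoiding $B$ and the trees, such that the following holds.
\begin{description}
\item[(i):] Each path has its two ends, and no other vertex, in $Z$.
\item[(ii):] All excesses are zero in the union of $F$ and $\cL$.
\item[(iii):] Each vertex of $V_1$ has at least $e$ arcs to $Z$ which are not in $\cL$, and each vertex of $V_2$ has at least $e$ arcs from $Z$ which are not in $\cL$.
\end{description}}

{\em Proof of Claim 4:} Delete $B$ and the trees from $D[K]$. By Claim 1, each vertex of $Z$ still has at least $10eh-3eh-2(a+q)\geq 6eh$ arc-disjoint paths to each other vertex of $Z$. The positive excesses in $F$ sum to at most $3eh$. So, by the max-flow min-cut theorem, there is a flow with unit capacities which sends twice the excess of $F$ from the vertices of positive excess to those of negative excess. Halving it gives a flow which cancels the excess of $F$ and has value at most $1/2$ on each arc.

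For $v\in V_1$, let $d_v$ be the number of arcs of $D$ from $v$ to $Z$, and require the total flow on these arcs to be at most $\lceil d_v/2\rceil$. For $v\in V_2$ make the same requirement for the arcs from $Z$ to $v$. Each requirement becomes an arc capacity when the arcs concerned are routed through one auxiliary vertex. The halved flow satisfies them all, so some integer flow does too. Decompose it into paths and cycles, discard the cycles, and split the paths at their visits to $Z$. This gives $\cL$, and (iii) holds since $d_v\geq 2e$.~\smallqed

\2

Apply Lemma \ref{lem:install} to $\cL$, obtaining $\cL'$ and $\cR$. By (c) and Claim 4, neither family uses an arc of the trees or an arc counted in Claim 4~(iii). Since $|\cR|\leq e$, we can use distinct arcs of the latter kind to extend the trails of $\cR$ so that they all start and end in $Z$.

Consider the union of $F$, $\cL'$ and the extended trails. It arises from the union of $F$ and $\cL$ by removing at most $2(a+q)$ paths and adding at most $8(a+q)$ trails, all with both ends in $Z$. So its excess is zero outside $Z$, and its positive excesses sum to at most $10(a+q)=e$. By switching paths in the trees we make all excesses zero.

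The resulting subdigraph is connected, because $R_0$ spans $Z$ and every path and trail meets $Z$. It contains $Z\supseteq\{x,y\}$ and all of $V(\cH)$. An Euler tour of it is the desired closed trail.
\end{proof}

\section{Proofs of Theorems \ref{thm:alg} and \ref{thm:fpt}}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Write $f=f(a)$. While there are distinct vertices $x,y$ with $\lambda(x,y)\geq f$ and $\lambda(y,x)\geq f$, identify them and give the new vertex the sum of their weights. This keeps the independence number at most $a$. It cannot lower the maximum weight of a closed trail, and by Theorem \ref{thm:reduce} it cannot raise it. So we may assume that $D$ has no such pair.

For distinct vertices write $u\prec v$ if $\lambda(v,u)\geq f$. By our assumption and Menger's theorem, $\prec$ is a strict partial order. Let $v_1,\ldots,v_n$ be a linear extension, and put $X_i=\{v_1,\ldots,v_i\}$ and $w=g(g(f))$. All of this needs only maximum flow computations.

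\2

{\bf Claim 5:} {\em At most $w$ arcs leave each $X_i$.}

\2

{\em Proof of Claim 5:} By Menger's theorem, the set $Y_v=\{v\}\cup\{u: u\prec v\}$ is the intersection of all sets which contain $v$ and are left by fewer than $f$ arcs. By Lemma \ref{lem:union} at most $g(f)$ arcs leave $Y_v$. Since $X_i$ is the union of the sets $Y_v$ with $v\in X_i$, a second application of the lemma proves the claim.~\smallqed

\2

The {\bf pattern} of a packing is the multiset of the pairs (first vertex, last vertex) of its trails. Suppose that we have a packing of at most $w$ trails in $D[X_{i-1}]$. An {\bf extension} adds some trivial trails at $v_i$, possibly none, and then joins trails end to end by distinct arcs between $v_i$ and $X_{i-1}$. The result must be a packing of at most $w$ trails in $D[X_i]$, or a single closed trail, in which case the extension is {\bf final}.

An extension adds at most $3w$ trivial trails and at most $w$ arcs in each direction. Which extensions exist, and which patterns they produce, depends only on the old pattern and on the numbers of arcs between its vertices and $v_i$. The weight of the covered vertex set increases by the weight of $v_i$ if $v_i$ is used, and otherwise stays the same.

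Starting from the empty packing, we compute for $i=1,\ldots,n$ and each pattern the largest weight obtainable by successive extensions. We return the largest weight produced by a final extension. There are $n^{O(w)}$ patterns, so this takes polynomial time.

The value returned is the weight of a closed trail. Conversely, let $H$ be a closed trail and let $v_j$ be its last vertex in the ordering. For $i<j$, each maximal subtrail of $H$ in $D[X_i]$ is followed by an arc leaving $X_i$. By Claim 5 there are at most $w$ such subtrails. These packings, followed by $H$ itself, form a sequence of extensions. Hence the value returned is at least the weight of $H$.
\end{proof}

For fixed $a$ the steps in Sections \ref{sec:lemmas} and \ref{sec:reduce} can all be carried out in polynomial time. For Lemma \ref{lem:degree} one repeats the exchange in its proof, and for Claim 2 one uses exhaustive search. So the identifications can be undone one at a time, and the algorithm also finds an optimal trail.

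\begin{proof}[Proof of Theorem \ref{thm:fpt}]
Delete the arcs of $A'$, subdivide each arc of $A''$ once, and give every vertex weight one. We must decide whether the resulting digraph is supereulerian, and its independence number is at most $a=2k+1$. Make the identifications and compute the ordering as in the previous proof. Each vertex $v$ now stands for a set of vertices, whose size $|v|$ is its weight. It remains to bound the number of patterns that need to be stored.

Call $v\in X_i$ {\bf special} if some arc from $v$ leaves $X_i$, or if $v$ contains a subdividing vertex or an end of an arc in $A'\cup A''$. At most $w+3k$ vertices are special. Let $v\in X_i$ be non-special and let $u\notin X_i$. There is no arc from $v$ to $u$. As $D$ is semicomplete, the number of arcs from $u$ to $v$ is therefore $|v|$ times the number of vertices of $D$ contained in $u$.

Call two patterns on $X_i$ {\bf equivalent} if one is mapped to the other by a permutation of $X_i$ which fixes the special vertices and preserves $\min\{|v|,w\}$. Such a permutation preserves the number of arcs, capped at $w$, in each direction between any vertex of $X_i$ and any later vertex. So equivalent patterns allow corresponding sequences of extensions, with the same gain in weight.

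It is thus enough to keep, for each $i$, one pattern of largest weight from each equivalence class. The number of classes and the number of extensions of a pattern are bounded by computable functions of $k$, which gives the stated running time.
\end{proof}

We do not know whether the exponent in Theorem \ref{thm:alg} can be made independent of $a$. Nor do we know whether Theorem \ref{thm:reduce} holds with $f(a)=a$. By Corollary \ref{cor:set}, this would be a local strengthening of Conjecture \ref{conj:BT}.

\end{document}
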